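\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip,geometry,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\xhdr}[1]{{\bf #1.}}

\begin{document}
\title{Short Proofs for Comparison-Based Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A comparison-based choice function selects, from any $k$ of $n$ alternatives, the one in position $\ell$ of a hidden order. Kleinberg, Mullainathan, and Ugander showed that such a function can be inferred about as efficiently as one that selects the maximum, in three settings: active queries to an individual, active queries to a mixed population, and a passive stream of observations. We give short, self-contained proofs in all three. For an individual, one identity both sorts the selectable alternatives and locates the rest. For a population, the answers on $k+1$ alternatives trace out a path, after which any choice set can serve as a comparator. For a stream, it suffices to count the candidate functions. The counting argument also lowers the number of observations from order $n^{k-1}\log n\log\log n$ to $O(n\log n)$, and it covers the positions $\ell=1$ and $\ell=k$, which had been left open.
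\end{abstract}

\section{Introduction}

A system that shows people a few options at a time would like to predict, from a small number of their decisions, what they will pick from any other set of options. If each person takes the best option under a fixed ranking, this is the problem of sorting. But people often favor an option because it lies between the others on offer, a tendency known as the {\em compromise effect} \cite{simonson}. Kleinberg, Mullainathan, and Ugander \cite{kmu} proposed a model of such behavior, and their main result is that it poses no additional obstacle to inference under three kinds of access to the data. Our purpose is to prove this result more simply.

\xhdr{Comparison-based choice functions}
The model has three ingredients.

{\em (1) Alternatives.}
A set $U$ of $n$ alternatives carries an unknown total order, given by an embedding in the line. A {\em $k$-set} is a subset of $U$ of size $k$. We think of $k$ as fixed and $n$ as growing, and assume $n>k\ge2$.

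{\em (2) Choices.}
For $1\le\ell\le k$, let $f_\ell(S)$ be the $\ell^{\rm th}$ smallest member of the $k$-set $S$. These are the {\em comparison-based choice functions}. Reversing the order and replacing $\ell$ by $k+1-\ell$ leaves the function unchanged; we call this operation {\em reflection}.

{\em (3) Queries.}
A query reveals the choice made from one $k$-set. An {\em active} algorithm selects its $k$-sets adaptively, while a {\em passive} one receives them at random. As in \cite{kmu}, the cost of an algorithm is the number of queries it uses.

\xhdr{Earlier proofs}
For active queries to an individual, an $O(n\log n)$ bound also appears in earlier work of Johnson and M\'esz\'aros \cite{jm} on sorting with $k$-input scales. Both \cite{jm} and \cite{kmu} first find the alternatives that are never chosen, and then use them as {\em anchors} to pad out later queries. In \cite{jm} the anchors are split into low and high ones with the help of a reference set, and a multiway tournament follows. In \cite{kmu} the anchors turn queries into binary comparisons, and a query of a further kind finds $\ell$.

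The other two proofs in \cite{kmu} carry this plan into harder settings. For a population, the algorithm estimates and aligns the mixture probabilities, searches for anchors under noise, and converts anchored queries into binary ones by rejection. It then runs the noisy sorting algorithm of Feige, Raghavan, Peleg, and Upfal \cite{frpu} twice, with different anchors. For a stream, it finds the anchors in a first time window and applies a theorem of Alon and Azar \cite{aa} on approximate sorting to the anchored queries in a second.

\xhdr{The present work: Three direct arguments}
We find that anchors are needed in only the first of the three settings. There we keep the plan of \cite{jm,kmu}, and the saving is modest: one identity, read in two ways, does everything that remains once the anchors are found.

The two long proofs are replaced. For a population, repeating a query lists a $k$-set by popularity, and this list is the true order up to one fixed permutation of the positions. The permutation can be read off a path with $k$ edges, and a single noisy sort completes the algorithm. For a stream, there are at most $k\cdot n!$ candidate functions, and the standard ``Occam's razor'' argument of Blumer, Ehrenfeucht, Haussler, and Warmuth \cite{behw} shows that any candidate fitting the data will do. The only results we use without proof are the comparison bound for mergesort and Hoeffding's inequality.

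\section{Active queries}

We begin with what happens when one alternative is deleted from a set $T=\{v_1<\dots<v_{k+1}\}$. The alternatives above it move down one position and the others stay where they are, so
\begin{equation}\label{e:delete}
f_\ell(T\setminus\{v_i\})=
\begin{cases}
v_{\ell+1}&\text{if } i\le\ell,\\
v_\ell&\text{if } i>\ell.
\end{cases}
\end{equation}
This observation is used in \cite[Proposition 2.2]{kmu} to classify choice functions, and in the offline algorithms of \cite{jm}. It underlies both this section and the next.

\xhdr{Recovering an individual's choices}
The following is Theorem 2.1 of \cite{kmu}, with an explicit bound.

\begin{theorem}\label{t:active}
Let $f=f_\ell$, with both the order and $\ell$ unknown. There is a deterministic algorithm that makes at most $n+n\lceil\log_2 n\rceil$ queries and can then output $f(S)$ for every $k$-set $S$.
\end{theorem}

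\begin{proof}
Call the $\ell-1$ smallest alternatives {\em low} and the $k-\ell$ largest {\em high}. Together they form a set $B$ of $k-1$ alternatives that no query returns. For as long as possible, query $k$ alternatives that have not yet been returned. After $n-k+1$ queries only $k-1$ of these are left, so we have found $B$.

Any $x<y$ outside $B$ occupy positions $\ell$ and $\ell+1$ in $B\cup\{x,y\}$. Hence by \eqref{e:delete}, for every $b\in B$,
\begin{equation}\label{e:both}
f\bigl((B\setminus\{b\})\cup\{x,y\}\bigr)=
\begin{cases}
y&\text{if $b$ is low},\\
x&\text{if $b$ is high}.
\end{cases}
\end{equation}
First fix $b$, which by reflection we may take to be low. Then \eqref{e:both} compares any two alternatives outside $B$, and mergesort orders them in at most $n\lceil\log_2n\rceil$ queries. Next fix $x<y$. Then \eqref{e:both} tells us, in one query each, whether the other $k-2$ members of $B$ are low or high. Counting the low ones gives $\ell$.

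List the low alternatives in any order, then $U\setminus B$ in sorted order, then the high alternatives in any order. Since $f(S)\notin B$, the alternatives listed before $f(S)$ are exactly those smaller than it. So $f(S)$ is the $\ell^{\rm th}$ member of $S$ in the list.
\end{proof}

The second use of \eqref{e:both} also supplies a step that the proof in \cite{kmu} omits. That proof does not separate the low anchors from the high ones, which is necessary for predicting choices from sets that contain them.

\section{Mixed populations}

Now suppose that each query $S$ is answered by $f_\ell(S)$, where $\ell$ is drawn independently each time from an unknown distribution $\pi=(\pi_1,\dots,\pi_k)$. Following \cite{kmu}, we assume that $|\pi_i-\pi_j|>\gamma$ for all $i\ne j$, for a given constant $\gamma>0$. Reversing both the order and $\pi$ has no observable effect, so we fix the orientation by the convention $\pi_1>\pi_k$.

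\xhdr{Sorting with unreliable comparisons}
We will need to sort with a comparator that sometimes errs. The next proposition and its backtracking idea are due to Feige et al.~\cite{frpu}; we include a proof to keep the argument self-contained.

\begin{proposition}\label{p:noisy}
Suppose each comparison is wrong with probability at most $1/48$, conditional on everything before it. For $\delta\in(0,1)$, we can sort $n$ items with probability at least $1-\delta$ using at most $9n\lceil\log_2(n/\delta)\rceil$ comparisons.
\end{proposition}

\begin{proof}
Let $r=\lceil\log_2(n/\delta)\rceil$. It suffices to insert an item $x$ into a sorted list $w_1<\dots<w_m$, where $m<n$, with $9r$ comparisons and failure probability at most $2^{-r}$. Add sentinels $w_0=-\infty$ and $w_{m+1}=+\infty$, with which comparisons are always correct.

Keep a stack of nested intervals, initially just $(w_0,w_{m+1})$. In one {\em step}, take the top interval $(w_i,w_j)$ and compare $x$ with $w_i$, $w_j$, and the midpoint $w_{\lfloor(i+j)/2\rfloor}$. If the first two answers put $x$ inside the interval, push the half indicated by the third; otherwise pop the interval. (When $j=i+1$, one half is empty and the other is the interval itself. The initial interval is never popped.)

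Run $3r$ steps. Each contains an error with conditional probability at most $1/16$, so the probability that $r$ or more of them do is at most $\binom{3r}{r}16^{-r}\le2^{-r}$. Suppose that fewer than $r$ do. Consider the number of stacked intervals that contain $x$ minus the number that do not. An error-free step raises this quantity by one, and any other step lowers it by at most one, so it ends above $r$. As the intervals are nested, the $(r+1)^{\rm st}$ from the bottom contains $x$. This interval arose from $r$ halvings and $m+1\le2^r$, so it has the form $(w_i,w_{i+1})$. We insert $x$ there.
\end{proof}

\xhdr{Recovering a population's choices}
The following is Theorem 3.2 of \cite{kmu}, without its hypothesis that every $\pi_\ell$ is positive.

\begin{theorem}\label{t:mixed}
For every $\eps\in(0,1)$ there is an algorithm that makes $O(n\log n)$ queries to the population and, with probability at least $1-\eps$, outputs the order of $U$. It can then output $f_\ell(S)$ for all $\ell$ and all $S$. The implied constant depends only on $k$, $\gamma$, and $\eps$.
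\end{theorem}

The strategy is to learn which position has which rank in popularity. After that, the population can sort any $k$-set for us.

\begin{proof}
Let $\sigma$ be the unknown permutation with $\pi_{\sigma(1)}>\dots>\pi_{\sigma(k)}$. To {\em poll} a $k$-set $S$, query it $R=\lceil2\gamma^{-2}\ln(96k^2/\eps)\rceil$ times and list its members by decreasing frequency. If every frequency is within $\gamma/2$ of its expectation, the list is
\[
f_{\sigma(1)}(S),\ \dots,\ f_{\sigma(k)}(S),
\]
and we call the poll {\em accurate}. By Hoeffding's inequality \cite{hoeffding}, the mean of $R$ independent $\{0,1\}$-valued variables differs from its expectation by $t$ or more with probability at most $2e^{-2Rt^2}$. So a poll is inaccurate with probability at most $2ke^{-R\gamma^2/2}\le\eps/(48k)$.

Take any $k+1$ alternatives $v_1<\dots<v_{k+1}$ and poll all their $k$-subsets. With probability at least $1-\eps/2$ these $k+1$ polls are all accurate. In that case, by \eqref{e:delete}, the alternatives that appear in $j^{\rm th}$ place in some poll form the pair
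\[
E_j=\{v_{\sigma(j)},\,v_{\sigma(j)+1}\}.
\]
Thus the observed pairs $E_1,\dots,E_k$ are the edges of a path, and $\sigma(j)$ is the position of $E_j$ along it. Since $\pi_1>\pi_k$, the path starts with whichever of its two end edges has the smaller index $j$. This determines $\sigma$.

Once $\sigma$ is known, an accurate poll reveals the order of the polled set. So we can compare any two alternatives, with error probability at most $1/48$, by a fresh poll of any $k$-set containing both. Proposition~\ref{p:noisy} with $\delta=\eps/2$ now sorts $U$. In all we use at most $R\,(k+1+9n\lceil\log_2(2n/\eps)\rceil)$ queries.
\end{proof}

\section{Passive streams}

We return to a single function $f=f_\ell$, but now have no control over the queries.

\xhdr{The stream model}
In \cite{kmu}, each $k$-set $S$ arrives, together with $f(S)$, according to its own independent Poisson process of rate $\alpha$. By time $T$, therefore, each $k$-set has been observed independently with probability $p_T=1-e^{-\alpha T}$. Theorem 4.1 of \cite{kmu} assumes that $\ell$ is known and $2\le\ell\le k-1$. It states that $p_T=\xi\log n\log\log n/n$, for a suitable constant $\xi$, suffices to predict a $1-\eps$ fraction of all choices with probability at least $1-\delta$.

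\xhdr{Recovering choices from a stream}
Our algorithm outputs any comparison-based choice function that agrees with the observations. One exists, since $f$ itself qualifies. The analysis is the counting argument of \cite{behw}.

\begin{theorem}\label{t:passive}
Let $f=f_\ell$, with both the order and $\ell\in\{1,\dots,k\}$ unknown, and let $\eps,\delta\in(0,1)$. If
\[
p_T\ \ge\ \frac{\ln(k\cdot n!/\delta)}{\eps\binom nk},
\]
then with probability at least $1-\delta$ the output agrees with $f$ on at least a $1-\eps$ fraction of all $k$-sets.
\end{theorem}

\begin{proof}
A candidate function is specified by an order and a position, so there are at most $k\cdot n!$ candidates. One that differs from $f$ on more than $\eps\binom nk$ sets agrees with the observations only if none of those sets has arrived. This has probability at most $\exp\bigl(-p_T\,\eps\binom nk\bigr)\le\delta/(k\cdot n!)$. A union bound over the candidates completes the proof.
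\end{proof}

For fixed $k$, $\eps$, and $\delta$, the threshold is $O(\log n/n^{k-1})$, so Theorem~\ref{t:passive} implies the statement in \cite{kmu}. At the threshold, the expected number of $k$-sets observed is $O(n\log n)$ for every $k$. The extreme positions $\ell=1$ and $\ell=k$ need no separate treatment.

\section{Discussion}

Theorems~\ref{t:active}, \ref{t:mixed}, and \ref{t:passive} give all three parts of the main result of \cite{kmu}, each with $O(n\log n)$ queries. They also show why anchors are dispensable outside the first setting. A population reveals every position of a choice set at once, and in a stream the choice sets without anchors, which are nearly all of them, are informative too.

The passive argument has one cost. The algorithms for Theorems~\ref{t:active} and \ref{t:mixed} run in polynomial time, but for Theorem~\ref{t:passive} we find a consistent candidate by exhaustive search. Running time is not part of the statement in \cite{kmu}, although the algorithm given there is polynomial. We leave open whether a polynomial-time algorithm can match the bound of Theorem~\ref{t:passive} for all $k$ and $\ell$.

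\begin{thebibliography}{9}

\bibitem{aa}
N.~Alon and Y.~Azar.
Sorting, approximate sorting, and searching in rounds.
{\em SIAM Journal on Discrete Mathematics}, 1(3):269--280, 1988.

\bibitem{behw}
A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth.
Occam's razor.
{\em Information Processing Letters}, 24(6):377--380, 1987.

\bibitem{frpu}
U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal.
Computing with noisy information.
{\em SIAM Journal on Computing}, 23(5):1001--1018, 1994.

\bibitem{hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{jm}
R.~A.~B. Johnson and G.~M\'esz\'aros.
Sorting using non-binary comparisons.
arXiv:1507.05955, 2015.

\bibitem{kmu}
J.~Kleinberg, S.~Mullainathan, and J.~Ugander.
Comparison-based choices.
In {\em Proceedings of the ACM Conference on Economics and Computation}, 2017. arXiv:1705.05735.

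\bibitem{simonson}
I.~Simonson.
Choice based on reasons: The case of attraction and compromise effects.
{\em Journal of Consumer Research}, 16(2):158--174, 1989.

\end{thebibliography}

\end{document}
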